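\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[Theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The ascending number and the skein polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the ascending number of a knot is not bounded by any function of its unknotting number and its bridge number. It is unbounded already on two-bridge knots with unknotting number one and braid index three. The proof rests on a new inequality between the ascending number and the zeroth coefficient of the skein polynomial. We also show that the Conway polynomial alone never gives a lower bound greater than three, and we prove Ozawa's additivity conjecture for two summands whose ascending numbers add up to at most three.
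\end{abstract}

\maketitle

\section{Introduction}

This paper is about descending diagrams and the ascending number of knots. Travel once along an oriented knot diagram, starting from a base point. A crossing is {\it ascending} if it is first reached along its underpass. A diagram without ascending crossings is {\it descending} and represents the unknot. The {\it ascending number} $a(K)$ of a knot $K$ is the least number of ascending crossings among all based diagrams of $K$.

We write $u(K)$, $b(K)$, and $c(K)$ for the unknotting number, the bridge number, and the crossing number. In \cite{Oz10}, M.~Ozawa shows that every nontrivial knot satisfies
\begin{align}\label{Ozawa}
\max\{u(K),\, b(K)-1\} \leq a(K) \leq (c(K)-1)/2.
\end{align}
Neither lower bound controls $a(K)$ by itself. Two-strand torus knots have $b=2$ and arbitrarily large $u$, while doubled knots have $u=1$ and arbitrarily large $b$. This raises the question whether the two together control $a(K)$. To our knowledge, this question has been open. Our main result answers it in the negative.

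For $m\geq 1$, let $K_m$ be the closure of the three-strand braid
$\sigma_1^{2m+1}\sigma_2^{-1}\sigma_1\sigma_2^{-(2m+1)}$.

\begin{Theorem}\label{Main}
The knot $K_m$ has unknotting number one, bridge number two, and braid index three, and
$$a(K_m)>\tfrac12\sqrt{m+1}\geq \tfrac14\sqrt{c(K_m)}.$$
In particular, the ascending number is not bounded by any function of the unknotting number, the bridge number, and the braid index.
\end{Theorem}

We derive Theorem~\ref{Main} from an inequality valid for all knots. It involves the Laurent polynomial $\Gamma_K(x)$ obtained from the skein polynomial $P_K(v,z)$ by setting $z=0$ and $v^2=x$.

\begin{Theorem}\label{Inequality}
For every knot $K$ and every complex number $\omega$ with $|\omega|=1$, one has
$$|\Gamma_K(\omega)|\leq \bigl(1+|1-\omega|\bigr)^{a(K)}.$$
Moreover, the absolute values of the coefficients of $\Gamma_K$ add up to at most $3^{a(K)}$.
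\end{Theorem}

For connected sums of figure-eight knots, both bounds are attained, the first one at $\omega=-1$. By allowing a larger but fixed bridge number, we come close to the upper bound in \eqref{Ozawa}.

\begin{Corollary}\label{Doubles}
For every $\eta>0$, there are a constant $B$ and infinitely many knots $K$ with unknotting number one, genus one, and trivial Alexander polynomial such that
$$b(K)\leq B \quad\text{and}\quad a(K)\geq c(K)^{1-\eta}.$$
\end{Corollary}

The best-known specialization of the skein polynomial is the Conway polynomial. It behaves quite differently from $\Gamma_K$.

\begin{Theorem}\label{Conway}
Every polynomial in $1+z^2\Z[z^2]$ is the Conway polynomial of a knot with ascending number at most three. The polynomial $1+z^4+z^6+z^8$ is not the Conway polynomial of any knot with ascending number at most two.
\end{Theorem}

The ascending number is subadditive under connected sum, and Ozawa conjectures that it is additive \cite{Oz10}. The knots with $a=1$ are exactly the twist knots \cite{Fun96,Oz10}. We settle the first case of the conjecture that does not follow from \eqref{Ozawa}.

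\begin{Theorem}\label{Sum}
A composite knot has ascending number at most two if and only if it is a connected sum of two twist knots. Consequently, $a(J\#J')=a(J)+a(J')$ whenever $a(J)+a(J')\leq 3$.
\end{Theorem}

\subsection{Related results}

The equality $a=u$ holds for torus knots \cite{Oz10} and, more generally, for positive braid knots \cite{DM24}. Further families with $a=u$ are listed in \cite{Jab11}. The recent network of inequalities between knot invariants in \cite{Jab26} contains no lower bounds for $a(K)$ beyond those coming from \eqref{Ozawa}. The closest earlier work is that of R.~Higa \cite{Hig19}, who obtains a lower bound with the help of the Conway polynomial and uses it to determine the ascending numbers of further small knots. The second assertion of Theorem~\ref{Conway} is in the same spirit. The first assertion shows where a method based on the Conway polynomial alone has to stop.

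Computing the skein polynomial by changing ascending crossings is standard (see \cite{LM87,Cr89,Kaw94}), and the recursion for $\Gamma_K$ that we use follows from a formula of W.~B.~R.~Lickorish and K.~C.~Millett \cite{LM87}. H.~Takioka has used $\Gamma_K$ to study knots with clasp number at most two \cite{Tak17}. Our observation is that this recursion never creates new ascending crossings.

The proof of Theorem~\ref{Conway} uses the classical surgery description of the Alexander polynomial \cite{Rol76}. Analogous realization theorems are known for unknotting number one \cite{Kon79} and for bridge number three \cite{Fuj96}. The proof of Theorem~\ref{Sum} combines the Montesinos trick \cite{Mon75} with a bound on the distance between Dehn fillings, as in I.~Torisu's work on two-bridge knots at Gordian distance one \cite{To98}.

\subsection{Discussion}

If one crossing change unknots $K$, then smoothing that crossing may still give a link with complicated components. In a diagram with few ascending crossings this cannot happen, because both components inherit diagrams with fewer ascending crossings. The polynomial $\Gamma_K$ depends on the smoothed link only through its components and their linking number, so it detects the difference.

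Two problems remain open. We do not prove Ozawa's additivity conjecture in general. We also do not know the growth rate of $a(K_m)$, which lies between $\frac12\sqrt{m+1}$ and $2m+1$.

The sections are arranged as follows. Section~2 describes the ascending number in terms of chord systems. Section~3 recalls the skein polynomial and reduces Theorem~\ref{Main} and Corollary~\ref{Doubles} to Theorem~\ref{Inequality}, which is proved in Section~4. These two sections do not depend on Section~2. Theorems~\ref{Conway} and~\ref{Sum} are proved in Sections~5 and~6.

\section{Based diagrams and chord systems}

For a based oriented knot diagram $D$, let $a(D)$ be the number of its ascending crossings. In this section, we restate the condition $a(K)\leq n$ in three-dimensional terms.

\subsection{Chord systems}

Write $\R^3=\C\times\R$ and call the second coordinate the {\it height}. Let $\ell=\{0\}\times\R$, and let $O=\ell\cup\{\infty\}\subset S^3$ be the corresponding unknot, oriented downwards.

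A {\it chord} is a smooth arc $\gamma\subset\R^3$ along which the height has no critical points, and which meets $\ell$ exactly at its endpoints, without tangency. A {\it crossing disk} for $\gamma$ is a thin disk that contains $\gamma$ in its interior and meets $O$ only at the endpoints of $\gamma$, transversally and with opposite signs. Any two crossing disks for $\gamma$ differ by full twists about $\gamma$.

\begin{definition}
A {\it chord system} consists of chords $\gamma_1,\dots,\gamma_n$, pairwise disjoint crossing disks $E_1,\dots,E_n$ for them, and signs $\eps_1,\dots,\eps_n\in\{1,-1\}$. Performing $\eps_i$-surgery on each curve $c_i=\partial E_i$ turns $O$ into a knot in $S^3$. We say that the system {\it presents} this knot.
\end{definition}

\begin{Lemma}\label{Chords}
One has $a(K)\leq n$ if and only if $K$ is presented by a system of at most $n$ chords.
\end{Lemma}

\begin{proof}
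Let $D$ be a based diagram of $K$ with $a(D)\leq n$. Change its ascending crossings. The resulting descending diagram lifts to an arc whose height decreases strictly and whose endpoints lie over the base point. Extend this arc by two vertical rays. The vertical segments joining the two strands at the changed crossings are monotone arcs, and crossing changes along them recover $K$. Translating each horizontal plane, we move the extended arc onto $\ell$. The segments become the required chords.

Conversely, take a chord system presenting $K$. The chords are disjoint and monotone, so a compactly supported height-preserving isotopy makes them vertical segments over distinct points of $\C$. By rotating the horizontal planes near each chord, we can also place each $E_i$ in a vertical plane. The image of $\ell$ is still monotone, and it is vertical outside a compact set.

At the two ends of $\gamma_i$, this curve passes through the plane of $E_i$ in opposite directions. By tilting it at the lower end, we arrange that its projection to $\C$ has a transverse crossing under $\gamma_i$, of whichever sign we like. For one of the two signs, $\eps_i$-surgery on $c_i$ is exactly the change of this crossing. After a small perturbation, the projection is a descending diagram, based at the image of the vertical ends. Changing at most $n$ of its crossings gives a diagram of $K$.
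\end{proof}

\subsection{The linking matrix}

Each $c_i$ has linking number zero with $O$. Hence it lifts to a closed curve $\tilde c_i$ in the infinite cyclic cover of $S^3\setminus O$, which is $\R^3$. Let $t$ generate the deck group, and put
$$A_{ij}(t)=\sum_{k\in\Z}\lk(\tilde c_i,t^k\tilde c_j)\,t^k,$$
where $\lk(\tilde c_i,\tilde c_i)$ is defined by the lifted surgery framing. Write $\bar f(t)=f(t^{-1})$ and
$$y=t-2+t^{-1}=-(1-t)(1-t^{-1}).$$
Then $A_{ji}=\bar A_{ij}$ and $A(1)=\operatorname{diag}(\eps_1,\dots,\eps_n)$. The matrix $A$ presents the Alexander module of the knot $K$ given by the system (see \cite[Chapter~7]{Rol76}). Thus the symmetric Alexander polynomial with $\Delta_K(1)=1$ is
\begin{align}\label{Alexander}
\Delta_K=\eps_1\cdots\eps_n\det A.
\end{align}
The Conway polynomial is obtained from $\Delta_K$ by the substitution $y=z^2$.

\section{The skein polynomial}

\subsection{The zeroth coefficient}

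We normalize the skein polynomial by
$$v^{-1}P_{L_+}-vP_{L_-}=zP_{L_0},\qquad P_{\text{unknot}}=1.$$
For a knot $K$, one has $P_K\in\Z[v^{\pm2},z^2]$, and we define $\Gamma_K$ by $\Gamma_K(v^2)=P_K(v,0)$. This polynomial does not depend on the orientation of $K$ and is multiplicative under connected sum.

By \cite{LM87}, for a link $L$ with two components $J$ and $J'$, the product $zP_L$ is a polynomial in $z^2$ with constant term
$$(v^{-1}-v)\,v^{2\lk(J,J')}\,\Gamma_J(v^2)\,\Gamma_{J'}(v^2).$$
Consider a crossing of sign $\eps$ in a diagram of $K$. Let $K'$ be the knot obtained by changing it, and let $J$ and $J'$ be the components of the link obtained by smoothing it. Setting $z=0$ in the skein relation gives
\begin{align}\label{Recursion}
\Gamma_K=x^{\eps}\,\Gamma_{K'}+(1-x^{\eps})\,x^{\lk(J,J')}\,\Gamma_J\,\Gamma_{J'}.
\end{align}

Let $T_m$ be the closure of $\sigma_1^{2m+1}$ on two strands. By \eqref{Recursion}, one has $\Gamma_{T_m}=x\Gamma_{T_{m-1}}+(1-x)x^m$. Therefore,
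\begin{align}\label{Torus}
\Gamma_{T_m}=x^m\bigl(1+m(1-x)\bigr).
\end{align}

\subsection{Reduction of Theorem \ref{Main} to Theorem \ref{Inequality}}

Given $\omega$ on the unit circle, put $\delta=|1-\omega|$. This number takes every value in $[0,2]$, and $\omega-2+\omega^{-1}=-\delta^2$. Since $1+\delta\leq e^{\delta}$ and $\ln 3>1$, Theorem~\ref{Inequality} gives the implication
\begin{align}\label{Test}
|\Gamma_K(\omega)|\geq 3 \quad\Longrightarrow\quad a(K)\geq \frac{\ln 3}{\delta}>\frac1\delta.
\end{align}

\begin{proof}[Proof of Theorem \ref{Main}]
Put $p=2m+1$ and consider the crossing given by the isolated letter $\sigma_1$ in $\sigma_1^{p}\sigma_2^{-1}\sigma_1\sigma_2^{-p}$. The braid relation gives $\sigma_2^{-1}\sigma_1^{-1}\sigma_2^{-p}=\sigma_1^{-p}\sigma_2^{-1}\sigma_1^{-1}$. Hence changing this crossing yields the braid $\sigma_2^{-1}\sigma_1^{-1}$, whose closure is the unknot.

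Smoothing the crossing yields $\sigma_1^{2m+1}\sigma_2^{-(2m+2)}$. The components of its closure are $T_m$ and an unknot, and their linking number is $-(m+1)$. By \eqref{Recursion} and \eqref{Torus},
$$\Gamma_{K_m}=x+x^{-1}(1-x)\bigl(1+m(1-x)\bigr)=1+(m+1)(x-2+x^{-1}).$$
Thus $K_m$ is nontrivial and $u(K_m)=1$.

The polynomial $P_{K_m}$ has breadth at least four in $v$. By the Morton--Franks--Williams inequality \cite{Mor86,FW87}, the breadth in $v$ is at most $2(n-1)$ for a closed braid with $n$ strands. So the braid index is three.

The closed braid diagram is alternating. One of its checkerboard graphs is obtained from a path of $p$ edges by adding one edge in parallel, then one edge in series, and then $p$ edges in parallel. Hence $K_m$ is the two-bridge knot $C(p,1,1,p)$ in Conway's notation.

Finally, choose $\omega$ with $\delta=2/\sqrt{m+1}$. Then $\Gamma_{K_m}(\omega)=1-(m+1)\delta^2=-3$, and \eqref{Test} gives $a(K_m)>\frac12\sqrt{m+1}$. It remains to note that $c(K_m)\leq 4m+4$.
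\end{proof}

\begin{proof}[Proof of Corollary \ref{Doubles}]
Fix $d\geq1$ such that $2d/(2d+1)>1-\eta$. Let $J$ be the connected sum of $d$ copies of $T_m$, where $m\geq 1$, and let $W$ be its untwisted Whitehead double with a positive clasp. Then $W$ has unknotting number one, genus one, and trivial Alexander polynomial.

The knot $J$ has a position with $d+1$ maxima. Doubling it and placing the clasp at a maximum shows that $b(W)\leq 2d+2$. The knot $J$ also has a positive diagram with $N=d(2m+1)$ crossings. Doubling this diagram and correcting the framing shows that $c(W)\leq 6N+2\leq 20dm$.

Changing a crossing of the clasp gives the unknot. Smoothing it gives two oppositely oriented parallel copies of $J$ with linking number zero. Hence
$$\Gamma_W=x+(1-x)\,\Gamma_{T_m}^{2d}.$$
By \eqref{Torus}, one has $|\Gamma_{T_m}(\omega)|^2=1+m(m+1)\delta^2\geq (m\delta)^2$. Therefore,
$$|\Gamma_W(\omega)|\geq \delta\,(m\delta)^{2d}-1.$$
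Choose $\delta=(4m^{-2d})^{1/(2d+1)}$, which is less than $2$. Then $|\Gamma_W(\omega)|\geq3$, and \eqref{Test} gives
$$a(W)>\tfrac12\,m^{2d/(2d+1)}.$$
The right-hand side tends to infinity with $m$, and it exceeds $(20dm)^{1-\eta}$ for all large $m$.
\end{proof}

\section{Proof of Theorem \ref{Inequality}}

We evaluate $\Gamma_K$ by a resolution tree that branches, according to \eqref{Recursion}, only at ascending crossings. The proof is in three steps. In the first, we choose base points on the components of a smoothed diagram. In the second, we count the terms produced by the tree. In the third, we estimate their sum.

\subsection{First step}

\begin{Lemma}\label{Inherit}
Let $D$ be a based knot diagram, and smooth one of its ascending crossings. Let $D_1$ and $D_2$ be the diagrams of the two components of the resulting link, each drawn without the other. Then $D_1$ and $D_2$ have base points such that
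$$a(D_1)+a(D_2)\leq a(D)-1.$$
\end{Lemma}

\begin{proof}
Parametrize $D$ by $[0,1]$, starting at the base point. Suppose that the smoothed crossing is passed at times $s<s'$. One component, say $D_1$, is traced during $[0,s]\cup[s',1]$, and we give it the base point of $D$. The other component $D_2$ is traced during $[s,s']$, and we place its base point at time $s$.

Every crossing of $D_1$ or $D_2$ is a crossing of $D$ other than the smoothed one, and no crossing belongs to both. Its two passages occur in $D_i$ in the same order as in $D$. Hence it is ascending in $D_i$ if and only if it is ascending in $D$.
\end{proof}

\subsection{Second step}

By a {\it term of order $j$} we mean a Laurent polynomial $\pm x^e(1-x)^j$ with $e\in\Z$.

\begin{Proposition}\label{Terms}
Suppose that $K$ has a based diagram $D$ with $a(D)\leq n$. Then $\Gamma_K$ is a sum of terms among which, for each $j$, at most $\binom nj$ have order $j$.
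\end{Proposition}

\begin{proof}
We use induction on $n$. If $a(D)=0$, then $\Gamma_K=1$ is a single term of order zero. Otherwise, apply \eqref{Recursion} at an ascending crossing.

Changing this crossing leaves at most $n-1$ ascending crossings. So $x^{\eps}\Gamma_{K'}$ is a sum with at most $\binom{n-1}{j}$ terms of order $j$.

By Lemma~\ref{Inherit}, the knots $J$ and $J'$ have based diagrams with $n_1$ and $n_2$ ascending crossings, where $n_1+n_2\leq n-1$. Orders add under multiplication. So the number of terms of order $j$ in the expansion of $\Gamma_J\Gamma_{J'}$ is at most
$$\sum_i\binom{n_1}{i}\binom{n_2}{j-i}=\binom{n_1+n_2}{j}\leq\binom{n-1}{j}.$$
For either sign $\eps$, the factor $(1-x^{\eps})x^{\lk(J,J')}$ is a term of order one. Therefore, the right-hand side of \eqref{Recursion} has at most $\binom{n-1}{j}+\binom{n-1}{j-1}=\binom nj$ terms of order $j$.
\end{proof}

\subsection{Third step}

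Apply Proposition~\ref{Terms} with $n=a(K)$. At a point $\omega$ of the unit circle, a term of order $j$ has absolute value $|1-\omega|^j$. Hence
$$|\Gamma_K(\omega)|\leq\sum_j\binom nj|1-\omega|^j=\bigl(1+|1-\omega|\bigr)^n.$$
The absolute values of the coefficients of a term of order $j$ add up to $2^j$. Summing over all terms gives the bound $3^n$. This proves Theorem~\ref{Inequality}.

The figure-eight knot has $a=1$ and $\Gamma=x-1+x^{-1}$. So the connected sum of $n$ copies has $a\leq n$ and $|\Gamma(-1)|=3^n$, and both bounds are attained.

\section{Proof of Theorem \ref{Conway}}

\subsection{First step}

We show that the linking matrix of a chord system can be changed almost freely.

\begin{Lemma}\label{Moves}
Each of the following changes of the matrix $A$ is realized by a modification of the chord system that keeps the signs, the endpoints of the chords, and all other entries:
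\begin{enumerate}
\item[{\rm(i)}] adding $\pm y$ to $A_{ii}$;
\item[{\rm(ii)}] adding $\pm t^ky$ to $A_{ij}$ and its conjugate to $A_{ji}$, for any $k\in\Z$, provided that $i\neq j$ and the height intervals of $\gamma_i$ and $\gamma_j$ overlap.
\end{enumerate}
\end{Lemma}

\begin{proof}
The curve $c_i$ consists of two oppositely oriented long sides parallel to $\gamma_i$, joined by two turns around $\ell$. In the lift $\tilde c_i$, the long sides therefore run along lifts of $\gamma_i$ that differ by $t^{\pm1}$.

Inserting a full twist into $E_i$ is a crossing change between its two long sides. It changes the coefficients of $t$ and $t^{-1}$ in $A_{ii}$ by the same number $\pm1$ and keeps $A_{ii}(1)=\eps_i$. This proves (i).

For (ii), choose a short interval of heights that is common to $\gamma_i$ and $\gamma_j$ and contains no endpoints of chords. Over this interval, $\ell$ and the chords form a braid. As the height decreases, let $\gamma_i$ follow a path $g$ in the horizontal plane that avoids the other strands and ends next to $\gamma_j$, go once around $\gamma_j$, and return along $g$. The new arc is again a chord.

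It is obtained from the old one by an isotopy and a single passage through $\gamma_j$, and we carry $E_i$ along. During this passage, both long sides of $c_i$ pass through both long sides of $c_j$. Together, these four crossing changes add $\pm t^k(1-t)(1-t^{-1})$ to $A_{ij}$ and its conjugate to $A_{ji}$, and they affect no other entry. An extra turn of $g$ around $\ell$ changes $k$ by one, in either direction. Reversing the loop around $\gamma_j$ changes the sign.
\end{proof}

\subsection{Second step}

We now realize all Conway polynomials with three chords.

Base the standard diagram of $T_2$ just before an overpass. It has two ascending crossings, both positive. They give a system of two chords with overlapping height intervals and equal signs $\eps_1=\eps_2=\eps$. Each chord alone presents a trefoil, so $A_{11}=A_{22}=\eps(1+y)$. Since $\Delta_{T_2}=1+3y+y^2$, formula \eqref{Alexander} gives
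$$A_{12}\bar A_{12}=(1+y)^2-(1+3y+y^2)=(1-t)(1-t^{-1}).$$
Hence $A_{12}=\pm t^k(1-t)$. After changing the lift and the orientation of $c_2$, we may assume that $A_{12}=1-t$.

Add a small third chord near $\ell$, at heights inside the height interval of $\gamma_1$. Choose its disk so that $c_3$ is split from $O\cup c_1\cup c_2$, and put $\eps_3=-\eps$. Then $A_{13}=A_{23}=0$ and $A_{33}=-\eps$.

Let $f\in\Z$ and $r\in(1-t)\Z[t^{\pm1}]$. The product $(1-t)r$ is a multiple of $y$. So Lemma~\ref{Moves} gives a system of three chords with
\begin{gather*}
A_{11}=\eps(1+fy),\qquad A_{22}=\eps,\qquad A_{33}=-\eps,\\
A_{12}=(1-t)(1+r),\qquad A_{13}=(1-t)r,\qquad A_{23}=0.
\end{gather*}
By \eqref{Alexander}, the knot that it presents has
$$\Delta=1+fy-A_{12}\bar A_{12}+A_{13}\bar A_{13}=1+y\,(f+1+r+\bar r).$$
Any symmetric Laurent polynomial $h=\sum_k h_kt^k$ equals $h(1)+r+\bar r$ with $r=\sum_{k>0}h_k(t^k-1)$. Taking $f=h(1)-1$, we obtain $\Delta=1+yh$. By Lemma~\ref{Chords}, the knot has ascending number at most three. This proves the first assertion.

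\subsection{Third step}

Suppose that $a(K)\leq2$ and $\Delta_K=1+y^2+y^3+y^4$. By Lemma~\ref{Chords}, the knot $K$ is presented by two chords, where we add trivial chords if necessary. Each chord alone presents the unknot or a twist knot, so $A_{ii}=\eps_i(1+f_iy)$ for some $f_i\in\Z$. Modulo two, the product $A_{11}A_{22}$ is $1$, $1+y$, or $1+y^2$. By \eqref{Alexander}, the polynomial $A_{12}\bar A_{12}$ is then congruent to
$$y^2(1+y+y^2),\qquad y(1+y)^3,\qquad\text{or}\qquad y^3(1+y),$$
respectively.

In $\mathbb F_2[t^{\pm1}]$, the polynomials $y$, $1+y$, and $1+y+y^2$ are associates of $(1+t)^2$, $1+t+t^2$, and $1+t+t^2+t^3+t^4$. The last two are irreducible, and each is an associate of its conjugate. Such a prime divides a nonzero product $A_{12}\bar A_{12}$ an even number of times. In each of the three cases, one of them occurs an odd number of times. This contradiction proves Theorem~\ref{Conway}.

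\section{Proof of Theorem \ref{Sum}}

We need the following result of S.~Boyer and X.~Zhang. Here $X(\alpha)$ denotes the Dehn filling of $X$ along a slope $\alpha$. The {\it distance} between two slopes is their geometric intersection number.

\begin{Theorem}[{\cite[Theorem~1.2]{BZ98}}]\label{BZ}
Let $X$ be a compact, connected, orientable, irreducible $3$-manifold whose boundary is a torus. Assume that $X$ is neither a simple (that is, atoroidal) Seifert manifold nor a cable on the twisted $I$-bundle over the Klein bottle. If $X(\alpha)$ is reducible and $X(\mu)$ has cyclic fundamental group, then the distance between $\alpha$ and $\mu$ is at most one.
\end{Theorem}

A connected sum of two twist knots has $a\leq2$ by subadditivity. Conversely, let $K$ be composite with $a(K)\leq2$. By \eqref{Ozawa} and the additivity of $b-1$ \cite{Sch54}, one has $a(K)=2$ and $K=J\#J'$ for two-bridge knots $J$ and $J'$. The double branched cover $\Sigma(K)$ is thus a connected sum of two nontrivial lens spaces of odd order.

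\subsection{First step}

Present $K$ by two chords. The double cover of $S^3$ branched over $O$ is $S^3$, and the covering is given by $(w,h)\mapsto(w^2,h)$ on $\C\times\R$. The preimage of the chord $\gamma_i$ is a closed curve $\Lambda_i$ with one maximum and one minimum of the height. Hence each $\Lambda_i$ is unknotted, and the group of the link $\Lambda_1\cup\Lambda_2$ is generated by two elements.

By the Montesinos trick \cite{Mon75}, the manifold $\Sigma(K)$ is obtained by surgery on this link with coefficients $p_1/2$ and $p_2/2$, where $p_1$ and $p_2$ are odd. Surgery on $\Lambda_1$ alone gives $Y=L(p_1,2)$, up to orientation. Let $X$ be the exterior of $\Lambda_2$ in $Y$. Then $\pi_1(X)$ is generated by two elements, and there are slopes $\mu$ and $\alpha$ at distance two such that
$$X(\mu)=Y,\qquad X(\alpha)=\Sigma(K).$$

\subsection{Second step}

We claim that $X$ is reducible. Suppose that it is not. Since $\Sigma(K)$ is a $\Z/2$-homology sphere, $X$ contains no Klein bottle. By Theorem~\ref{BZ}, it follows that $X$ is a Seifert manifold over the disk with at most two exceptional fibers.

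No filling of a solid torus is a nontrivial connected sum, so there are exactly two exceptional fibers. Filling along any slope other than the fiber gives a Seifert manifold over $S^2$, which is prime. Therefore, $\alpha$ is the fiber slope. Then $X(\mu)$ fibers over $S^2$ with three exceptional fibers, one of which has order two. Its fundamental group maps onto a noncyclic triangle group. This contradicts $X(\mu)=Y$.

\subsection{Third step}

Write $X=X'\#Z$, where $Z$ is closed and is not $S^3$. By the Poincar\'e conjecture, $\pi_1(Z)$ is nontrivial. Since $Y=X'(\mu)\#Z$ is a lens space, we obtain $Z\cong Y$ and $X'(\mu)=S^3$. Thus $X'$ is the exterior of a knot in $S^3$ with meridian $\mu$.

The group $\pi_1(X)=\pi_1(X')*\pi_1(Z)$ is generated by two elements. By Grushko's theorem, $\pi_1(X')$ is cyclic, so this knot is trivial. As $\alpha$ has distance two from $\mu$, one has $X'(\alpha)\cong L(p,2)$ for some odd $p$. Therefore,
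$$\Sigma(J)\#\Sigma(J')\cong L(p_1,2)\#L(p,2),$$
up to the orientations of the summands.

Prime decompositions are unique, and a two-bridge knot is determined up to mirror image by its double branched cover \cite{Sch56}. Hence $J$ and $J'$ are two-bridge knots with fractions of the form $q/2$. These are the twist knots.

It remains to deduce the last assertion. Let $J$ and $J'$ be nontrivial knots. If $a(J)+a(J')=2$, then $a(J\#J')\geq b(J\#J')-1\geq2$. If $a(J)+a(J')=3$, then one of the summands is not a twist knot. By the uniqueness of prime decompositions of knots, $J\#J'$ is not a sum of two twist knots, and so $a(J\#J')\geq3$. In both cases, subadditivity gives equality. This proves Theorem~\ref{Sum}.

\begin{thebibliography}{Mon75}
\bibitem[BZ98]{BZ98} S. Boyer, X. Zhang, {\it On Culler--Shalen seminorms and Dehn filling}, Ann. of Math. 148 (1998), 737--801.
\bibitem[Cr89]{Cr89} P. R. Cromwell, {\it Homogeneous links}, J. London Math. Soc. 39 (1989), 535--552.
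\bibitem[DM24]{DM24} L. Davis, J. Meier, {\it Positive braids minimize ascending number}, arXiv:2409.15490.
\bibitem[FW87]{FW87} J. Franks, R. F. Williams, {\it Braids and the Jones polynomial}, Trans. Amer. Math. Soc. 303 (1987), 97--108.
\bibitem[Fuj96]{Fuj96} H. Fujii, {\it Geometric indices and the Alexander polynomial of a knot}, Proc. Amer. Math. Soc. 124 (1996), 2923--2933.
\bibitem[Fun96]{Fun96} T. S. Fung, {\it Immersions in knot theory}, Ph.D. thesis, Columbia University, 1996.
\bibitem[Hig19]{Hig19} R. Higa, {\it Ascending number and Conway polynomial}, J. Knot Theory Ramifications 28 (2019).
\bibitem[Jab11]{Jab11} S. Jablan, {\it Unknotting and ascending numbers of knots and their families}, arXiv:1107.2110.
\bibitem[Jab26]{Jab26} M. Jab\l{}onowski, {\it Integer knot invariants: inequalities, computations, and open problems}, arXiv:2605.22652.
\bibitem[Kaw94]{Kaw94} A. Kawauchi, {\it On coefficient polynomials of the skein polynomial of an oriented link}, Kobe J. Math. 11 (1994), 49--68.
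\bibitem[Kon79]{Kon79} H. Kondo, {\it Knots of unknotting number 1 and their Alexander polynomials}, Osaka J. Math. 16 (1979), 551--559.
\bibitem[LM87]{LM87} W. B. R. Lickorish, K. C. Millett, {\it A polynomial invariant of oriented links}, Topology 26 (1987), 107--141.
\bibitem[Mon75]{Mon75} J. M. Montesinos, {\it Surgery on links and double branched covers of $S^3$}, in: Knots, groups, and 3-manifolds, Ann. of Math. Studies 84 (1975), 227--259.
\bibitem[Mor86]{Mor86} H. R. Morton, {\it Seifert circles and knot polynomials}, Math. Proc. Cambridge Philos. Soc. 99 (1986), 107--109.
\bibitem[Oz10]{Oz10} M. Ozawa, {\it Ascending number of knots and links}, J. Knot Theory Ramifications 19 (2010), 15--25.
\bibitem[Rol76]{Rol76} D. Rolfsen, {\it Knots and Links}, Publish or Perish, 1976.
\bibitem[Sch54]{Sch54} H. Schubert, {\it \"Uber eine numerische Knoteninvariante}, Math. Z. 61 (1954), 245--288.
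\bibitem[Sch56]{Sch56} H. Schubert, {\it Knoten mit zwei Br\"ucken}, Math. Z. 65 (1956), 133--170.
\bibitem[Tak17]{Tak17} H. Takioka, {\it A characterization of the $\Gamma$-polynomials of knots with clasp number at most two}, J. Knot Theory Ramifications 26 (2017).
\bibitem[To98]{To98} I. Torisu, {\it The determination of the pairs of two-bridge knots or links with Gordian distance one}, Proc. Amer. Math. Soc. 126 (1998), 1565--1571.
\end{thebibliography}

\end{document}
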